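\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Zeros and small partial sums]{Optimal zero-density estimates and zero-free regions for multiplicative functions with small partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be completely multiplicative and bounded by $1$, with partial sums $O(x^{\theta+\eps})$ in mean square, where $1/2\le\theta<1$. We prove that the optimal zero-density exponent for the Dirichlet series of such functions is $\min\{1,2(1-\sigma)/(1-\theta)\}$. One function with values $\pm1$ attains it for all $\sigma$. The same function has infinitely many zeros with $\beta>1-C(1-\theta)/\log\gamma$, and its sum over the primes is $\Omega_\pm(x\exp(-\sqrt{C(1-\theta)\log x}))$. Its partial sums are $O(x^{\max\{\theta,21/40\}+\eps})$ for every $x$. Thus square-root cancellation in mean square implies neither the density hypothesis nor any zero-free half-plane $\sigma>1-\delta$, and a converse theorem of Koukoulopoulos is best possible.
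\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a completely multiplicative function with $\abs{f(n)}\le1$, and for $s=\sigma+it$ write
\[
S_f(x)=\sum_{n\le x}f(n),\qquad L(s,f)=\sum_{n\ge1}\frac{f(n)}{n^s}.
\]
For $1/2\le\theta<1$, let $\M(\theta)$ be the class of such functions for which
\begin{equation}\label{ms}
\frac1X\int_0^X\abs{S_f(x)}^2\,dx\ll X^{2\theta+\eps}\quad\text{for every }\eps>0.
\end{equation}
If $f\in\M(\theta)$, then $L(s,f)=s\int_1^\infty S_f(x)x^{-s-1}\,dx$ is holomorphic for $\sigma>\theta$, and
\begin{equation}\label{growth}
L(s,f)\ll\abs{s},\quad \sigma\ge\theta+\eps.
\end{equation}
Let $N_f(\sigma,T)$ count its zeros $\beta+i\gamma$ with $\beta\ge\sigma$ and $\abs\gamma\le T$. The class $\M(1/2)$ contains the non-principal Dirichlet characters. It also contains almost every random $f$, and almost surely $L(s,f)$ then has no zeros in $\sigma>1/2$ (see Wintner \cite{Wintner} and Helson \cite{Helson}). We consider how much cancellation in $S_f$ alone says about the zeros, and about the values of $f$ at primes.

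The sharpest result on the primes is due to Koukoulopoulos \cite[Thm.~1.6]{Kouk}. In 2013 he proved that if $f$ is real, $S_f(x)\ll x^{1-\delta}$ for some $\delta>0$, and $L(1,f)\neq0$, then
\begin{equation}\label{kouk}
\sum_{p\le x}f(p)\log p\ll_f x\exp\bigl(-c(\delta)\sqrt{\log x}\bigr).
\end{equation}
When $L(1,f)=0$ he obtained an asymptotic formula with a power saving, which Aymone \cite{Aymone} later sharpened. Related converse theorems appear in \cite{KS,Kouk2}. For Dirichlet characters, the zero-free half-plane $\sigma>7/8$ of the recent preprint \cite{OAI} gives a power saving in \eqref{kouk} as well. We make no use of that result.

Examples with badly placed zeros are known in two neighbouring settings. Diamond, Montgomery and Vorhauer \cite{DMV} showed that the classical zero-free region is optimal for Beurling primes, and Broucke and Debruyne \cite{BD} gave Beurling systems with many zeros. In those constructions the primes themselves may be moved. For the ordinary primes, Seip \cite{Seip}, Bochkov and Romanov \cite{BR}, Bochkov \cite{Bochkov} and Andersson \cite{Andersson} prescribed the zeros of a meromorphic continuation of $L(s,f)$. Such a continuation does not by itself bound $S_f$. Hilberdink and Saias \cite{HS} drew attention to this distinction, and asked about new examples of zeros in the half-plane of convergence.

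We determine the zero-density exponent of $\M(\theta)$, the order of its zero-free region for real $f$, and the order of the exponent in \eqref{kouk}. Put
\[
\theta^*=\max\{\theta,21/40\}.
\]

\begin{theorem}\label{thmDensity}
Let $1/2\le\theta<1$. Every $f\in\M(\theta)$ satisfies
\begin{equation}\label{density}
\limsup_{T\to\infty}\frac{\log(1+N_f(\sigma,T))}{\log T}\le\min\left\{1,\frac{2(1-\sigma)}{1-\theta}\right\},\quad \theta<\sigma<1.
\end{equation}
There is an $f\in\M(\theta)$ with values $\pm1$, and with $S_f(x)\ll x^{\theta^*+\eps}$, for which equality holds in \eqref{density} for every $\sigma$.
\end{theorem}

At $\theta=1/2$ the exponent is $\min\{1,4(1-\sigma)\}$, whereas the density hypothesis would give $2(1-\sigma)$. Next we consider the zeros closest to the line $\sigma=1$. Here $c$ and $C$ are positive absolute constants.

\begin{theorem}\label{thmRegion}
The example in Theorem~\ref{thmDensity} can be chosen so that $L(1,f)\ne0$ and $L(s,f)$ has zeros $\beta+i\gamma$ with $\gamma$ arbitrarily large and
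\[
\beta>1-\frac{C(1-\theta)}{\log\gamma}.
\]
If $C$ is replaced by $c$, no real $f\in\M(\theta)$ has such a sequence of zeros.
\end{theorem}

\begin{theorem}\label{thmPrimes}
The same example can be chosen so that both $\sum_{p\le x}f(p)\log p$ and $\sum_{n\le x}\mu(n)f(n)$ are
\[
\Omega_\pm\Bigl(x\exp\bigl(-\sqrt{C(1-\theta)\log x}\bigr)\Bigr).
\]
\end{theorem}

All three theorems are unconditional. The inequality \eqref{density} and the last assertion of Theorem~\ref{thmRegion} follow from classical methods. The new part is the example, which has the following ingredients.
\begin{itemize}
\item As in \cite{DMV}, zeros are produced by oscillations of the form $\cos(t\log p)$, introduced at widely separated scales.
\item As in \cite{Seip,BR}, values at primes are chosen one short interval at a time. We choose them to cancel the contribution of the \emph{composite} numbers in that interval. This controls the partial sums directly, and Shiu's theorem keeps the corrections small.
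\item The intervals are adapted to the primes, so that most of them are shorter than $\sqrt x$. This gives the range $\theta\le21/40$.
\item Values in $[-1,1]$ are rounded to $\pm1$ at random. Biased random multiplicative functions of this kind were studied by Aymone and Sidoravicius \cite{AS}.
\end{itemize}

Section~\ref{secCons} records some consequences. Section~\ref{secPrelim} states the results that we quote, and Section~\ref{secLemmas} proves the lemmas needed for the example, which is built in Section~\ref{secBuild}. The three theorems are proved in Sections~\ref{secDensity}, \ref{secRegion} and~\ref{secPrimes}, and Section~\ref{secOpen} lists what remains open.

\section{Some consequences}\label{secCons}

Theorem~\ref{thmPrimes} shows that for each $\delta<19/40$ the bound \eqref{kouk} is best possible apart from the value of $c(\delta)$, and that necessarily $c(\delta)\ll\sqrt\delta$. This covers the whole range $\delta<1/3$ considered in \cite{Kouk}.

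Taking $\theta=1/2$ gives an Euler product with coefficients $\pm1$ whose Dirichlet series converges for $\sigma>21/40$, while that of its reciprocal has abscissa of convergence $1$.

Square-root cancellation at every $x$ is also compatible with zeros far from the half-line. Let $g$ be the function of Section~\ref{secBuild} for $\theta=1/2$. The partial sums of $g(n)n^{-1/40}$ are $O(x^{1/2}\log 2x)$. Lemma~\ref{lemRound} then gives a completely multiplicative $f$ with values $\pm1$ and $S_f(x)\ll x^{1/2+\eps}$, such that $L(s,f)$ has a sequence of zeros with $\beta\to39/40$.

\section{Preliminaries}\label{secPrelim}

\subsection{Primes in short intervals}
Baker, Harman and Pintz \cite[p.~562]{BHP} proved that for large $x$,
\begin{equation}\label{bhp}
\pi(x+x^{21/40})-\pi(x)\ge\frac{9}{100}\cdot\frac{x^{21/40}}{\log x}.
\end{equation}
For shorter intervals we use a bound of Gafni and Tao \cite[Thm.~1.2]{GT}, which builds on \cite{BP}. Let $A(\sigma)$ be the least exponent such that $\zeta(s)$ has $O(T^{A(\sigma)(1-\sigma)+\eps})$ zeros with $\beta\ge\sigma$ and $\abs\gamma\le T$. Fix $0<\nu<1$ and $\kappa>0$. Then the $x\in[X,2X]$ with $\abs{\psi(x+x^\nu)-\psi(x)-x^\nu}\ge x^\nu/4$ have measure $O(X^{m+\eps})$, where
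\[
m=\sup\Bigl\{(1-\nu)(1-\sigma)A(\sigma)+2\sigma-1:\ 0\le\sigma<1,\ A(\sigma)\ge\frac1{1-\nu}-\kappa\Bigr\}.
\]
From now on $\nu=0.49$, and we take $\kappa=0.01$. By the estimates of Ingham and Huxley (see \cite{Huxley}), $A(\sigma)\le12/5$ for all $\sigma$, and $A(\sigma)\le3/(3\sigma-1)<1.94$ for $\sigma\ge0.85$. Only $\sigma<0.85$ can therefore occur in the supremum, so $m\le0.8836$. Proper prime powers contribute $O(\log^2x)$ to $\psi(x+x^\nu)-\psi(x)$. Hence the set $\mathcal E$ of $x\ge2$ for which $(x,x+x^\nu]$ contains fewer than $x^\nu/(2\log x)$ primes satisfies
\begin{equation}\label{exc}
\operatorname{meas}(\mathcal E\cap[0,X])\ll X^{9/10}.
\end{equation}

\subsection{Multiplicative functions in short intervals}
If $v$ is multiplicative with $0\le v\le1$, and $x^{1/3}\le h\le x$ with $x\ge2$, then Shiu's theorem \cite{Shiu} gives
\begin{equation}\label{shiu}
\sum_{x<n\le x+h}v(n)\ll\frac{h}{\log x}\exp\Bigl(\sum_{p\le2x}\frac{v(p)}p\Bigr)
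\end{equation}
with an absolute implied constant.

\subsection{Sums with random signs}
For real $c_1,\dots,c_R$ and independent uniform signs, Hoeffding's inequality \cite{Hoeffding} gives
\begin{equation}\label{hoeff}
\mathbb P\Bigl(\Bigl|\sum_{j\le R}\pm c_j\Bigr|>y\sqrt R\max_j\abs{c_j}\Bigr)\le2e^{-y^2/2}.
\end{equation}
For independent uniform signs $\xi_p$, real $c_a$ and $q\ge2$, Bonami's inequality \cite{Bonami} states that
\begin{equation}\label{bonami}
\Bigl(\mathbb E\Bigl|\sum_ac_a\prod_{p\mid a}\xi_p\Bigr|^q\Bigr)^{1/q}\le\Bigl(\sum_a(q-1)^{\omega(a)}c_a^2\Bigr)^{1/2}.
\end{equation}
Here $a$ runs over finitely many squarefree integers, and $\omega(a)$ is the number of primes dividing $a$.

\section{Lemmas for the construction}\label{secLemmas}

We use the notation $S_a$ and $L(s,a)$ for any arithmetic function $a$.

Fix a large absolute constant $x_0$. Given $x_j$, let $x_{j+1}$ be the least $y\ge x_j+x_j^\nu$ for which $\pi(y)-\pi(x_j)\ge(y-x_j)/(20\log x_j)$. It exists by \eqref{bhp} and the right-continuity of $\pi$. We call $I_j=(x_j,x_{j+1}]$ a \emph{cell}, and write $\pi(I_j)$ for the number of primes in it. Thus
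\begin{equation}\label{cells}
x_j^\nu\le\abs{I_j}\le x_j^{21/40},\qquad \pi(I_j)\ge\frac{\abs{I_j}}{20\log x_j}.
\end{equation}
Let $\ell(x)$ be the length of the cell containing $x$, with $\ell(x)=0$ for $x\le x_0$. The letter $Y$ always denotes an endpoint of a cell.

\begin{lemma}\label{lemCells}
We have $\int_0^X\ell(x)^2\,dx\ll X^{1+2\nu}$, and hence $\int_0^X\ell(x)\,dx\ll X^{1+\nu}$.
\end{lemma}
\begin{proof}
Call $I_j$ long if $\abs{I_j}\ge10x_j^\nu$. The other cells contribute $O(X^{1+2\nu})$ to the first integral. If $I_j$ is long, the minimality of $x_{j+1}$ gives $\pi(I_j)\le\abs{I_j}/(20\log x_j)+1$. Put $J=(x_j,x_{j+1}-2x_j^\nu]$, so that $\abs J\ge4\abs{I_j}/5$. Then
\[
\int_J\bigl(\pi(x+x^\nu)-\pi(x)\bigr)\,dx\le2x_j^\nu\pi(I_j)\le\Bigl(\frac1{10}+o(1)\Bigr)\frac{\abs{I_j}x_j^\nu}{\log x_j}.
\]
So $J\setminus\mathcal E$ has measure at most $(1/5+o(1))\abs{I_j}$, and at least half of $I_j$ lies in $\mathcal E$. By \eqref{exc} and \eqref{cells}, the long cells contribute $O(X^{9/10+21/20})$, which is $O(X^{1+2\nu})$. The second bound follows by Cauchy--Schwarz.
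\end{proof}

The next lemma says that if a multiplicative function is small at the primes, then the composite numbers in a short interval carry much less weight than the primes can.

\begin{lemma}\label{lemComp}
Let $0<\eta\le1/4$ and $K>0$. Let $u\ge0$ be completely multiplicative, with $u(p)\le\eta$ and $u(p)\log p\le K$ for all $p$, and $\sum_pu(p)/p\le\eta$. For $x\ge2$ and $x^{1/3}\le h\le x$,
\[
\sum_{\substack{x<n\le x+h\\ n\ \mathrm{composite}}}u(n)\le\frac{C_1\eta Kh}{\log^2x},
\]
where $C_1$ is absolute.
\end{lemma}
\begin{proof}
Let $v$ be completely multiplicative, with $v(p)=\max\{u(p)/\eta,\log p/\log2x\}$ for $p\le2x$ and $v(p)=0$ otherwise. Then $0\le v\le1$ and $\sum_pv(p)/p\ll1$. Suppose that $n\in(x,2x]$ is a product of $k\ge2$ primes, the largest being $P$. Since $P\ge x^{1/k}$, we have $v(P)\ge1/(2k)$ and $u(P)\le kK/\log x$. Using $u(p)\le\eta v(p)$ for the other $k-1$ factors, we obtain
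\[
u(n)\le2k^2\eta^{k-1}\frac{K}{\log x}\,v(n)\le\frac{8\eta K}{\log x}\,v(n).
\]
Now apply \eqref{shiu}.
\end{proof}

Fix $\eta=\min\{1/20,1/(1600C_1)\}$. Let $\G$ be the set of completely multiplicative $g\colon\mathbb N\to[-1,1]$ with $g(p)\ll_g1/\log p$. Note that $\sum_p\abs{g(p)}/p$ converges for $g\in\G$. Given $z$, write $g=e_z*g_z$, where $e_z$ is the restriction of $g$ to integers whose prime factors are all at most $z$, and $g_z$ is its restriction to integers whose prime factors all exceed $z$.

\begin{lemma}[Correction at the primes]\label{lemExt}
Let $g\in\G$, let $z\ge3$ be large in terms of $g$, and let $Y$ be large in terms of $g$ and $z$. Let $w$ be a real function supported on the primes in $(Y,Y^2]$, with $\abs w\le\eta$. Then there is $\tilde g\in\G$ such that $\tilde g(p)=g(p)+w(p)$ for $p\le2Y$, and
\begin{equation}\label{ext}
\tilde g=e_z*(g_z+w+d),
\end{equation}
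where $d(n)=0$ for $n\le Y$ and $\abs{S_d(x)}\le3\ell(x)$ for all $x$.
\end{lemma}
\begin{proof}
We may assume that $\abs{g(p)}\le\eta$ for $p>z$, that $\sum_{p>z}\abs{g(p)}/p\le\eta$, that $Y>z$, and that $\abs{g(p)}\log p\le\eta\log Y$ for all $p$. Put $\tilde g(p)=g(p)$ for $p\le Y$. On the successive cells $I_j$ beyond $Y$, put $\tilde g(p)=g(p)+w(p)+b_j$, where
\begin{equation}\label{bj}
\pi(I_j)\,b_j=-\sum_{\substack{n\in I_j\\ n\ \mathrm{composite}}}\bigl(\tilde g_z(n)-g_z(n)\bigr).
\end{equation}
The right side involves only primes up to $x_{j+1}/2\le x_j$, so it has already been defined. We prove by induction that
\begin{equation}\label{ind}
\abs{b_j}\le\frac{\eta\log Y}{\log x_{j+1}}.
\end{equation}

Let $u$ be completely multiplicative, with $u(p)=\max\{\abs{g(p)},\abs{\tilde g(p)}\}$ for $z<p\le x_j$ and $u(p)=0$ otherwise. By \eqref{ind} for the earlier cells, we have $u(p)\le3\eta$ for all $p$, and $u(p)\le\abs{g(p)}+3\eta\log Y/\log p$ for $p>Y$. Since $\sum_{p>Y}1/(p\log p)\sim1/\log Y$, it follows that $\sum_pu(p)/p\le5\eta$ and $u(p)\log p\le4\eta\log Y$. Lemma~\ref{lemComp} and \eqref{cells} now give
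\[
\abs{b_j}\le\frac{20\log x_j}{\abs{I_j}}\cdot\frac{2C_1\cdot5\eta\cdot4\eta\log Y\cdot\abs{I_j}}{\log^2x_j}\le\frac{1600C_1\eta^2\log Y}{\log x_{j+1}}.
\]
This proves \eqref{ind}, and so $\tilde g\in\G$.

Put $d=\tilde g_z-g_z-w$. Then \eqref{ext} holds, $\abs d\le2$, and $d$ vanishes up to $Y$. By \eqref{bj}, $d$ sums to zero on each cell, so $\abs{S_d(x)}\le3\ell(x)$. Finally, a composite $n\le3Y$ with no prime factor up to $z$ has all its prime factors below $Y$. Hence $b_j=0$ whenever $x_j<2Y$.
\end{proof}

Fix $\theta\in[1/2,1)$. To keep track of pointwise and mean-square bounds together, we write
\[
\norm a_X=X^{-\theta^*}\max_{x\le X}\abs{S_a(x)}+X^{-\theta}\Bigl(\frac1X\int_0^XS_a(x)^2\,dx\Bigr)^{1/2}.
\]
Minkowski's inequality gives $\norm{b*a}_X\le\sum_m\abs{b(m)}m^{-\theta}\norm a_{X/m}$. Suppose that in Lemma~\ref{lemExt} we also have
\begin{equation}\label{wsum}
S_w(x)\ll x^\theta+\ell(x)
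\end{equation}
with an absolute implied constant. Then $\norm{w+d}_X\ll1$ by \eqref{cells} and Lemma~\ref{lemCells}. Therefore
\begin{equation}\label{change}
\norm{\tilde g-g}_X=0\quad(X\le Y),\qquad \norm{\tilde g-g}_X\ll\prod_{p\le z}(1-p^{-1/2})^{-1}\quad(X>Y).
\end{equation}
The last bound is independent of $Y$.

We now describe the oscillations that serve as $w$. Let $Y'\in(Y,Y^2]$ be an endpoint of a cell, and let $t\ge\frac12(Y')^{1-\theta}$. For a prime $p$ in a cell $I\subset(Y,Y']$, put
\[
v_t(p)=\frac1{\pi(I)\log Y}\int_I\cos(t\log y)\,dy,
\]
and let $v_t$ vanish elsewhere. By \eqref{cells} we have $\abs{v_t}\le40$, so
\begin{equation}\label{wave}
S_{v_t}(x)=\frac1{\log Y}\int_Y^{\min\{x,Y'\}}\cos(t\log y)\,dy+O(\ell(x)),\quad x\ge Y.
\end{equation}
The integral is $O(\min\{x,Y'\}/t)=O(x^\theta)$. Thus $v_t$ satisfies \eqref{wsum}.

\begin{lemma}[One zero near the $1$-line]\label{lemA}
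There is an absolute constant $\lambda>0$ with the following property. Let $g\in\G$ satisfy $\norm g_X\ll\log2X$ for $X\ge1$. Let $z$, and then $Y$, be sufficiently large, and put $\tau=Y^{1.01(1-\theta)}$. Then $w$ in Lemma~\ref{lemExt} can be chosen so that \eqref{wsum} holds and $L(s,\tilde g)$ has a zero $\rho=\beta+i\gamma$ with
\begin{equation}\label{zero}
\abs{\gamma-\tau}<1,\qquad0<1-\beta<\frac{3\lambda(1-\theta)}{\log\gamma},\qquad\abs{L'(\rho,\tilde g)}>1.
\end{equation}
\end{lemma}
\begin{proof}
The entire function
\[
\Phi(\xi)=1-\frac\eta{80}\int_1^{1.01}e^{\xi u}\,du
\]
is positive at $0$, has negative derivative on the real line, and tends to $-\infty$ as $\xi\to+\infty$. It therefore has a simple zero $\lambda>0$. Let $D$ be the disc $\abs{\xi-\lambda}<\lambda/2$. By Rouch\'e's theorem and Cauchy's estimate, there is an absolute $\eps_1>0$ such that every holomorphic function within $\eps_1$ of $\Phi$ on $D$ has a zero in $D$ at which its derivative exceeds $\abs{\Phi'(\lambda)}/2$ in modulus.

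Let $Y'$ be the last endpoint up to $Y^{1.01}$, and take $w=-(\eta/40)v_\tau$. Put $s=1+i\tau-\xi/\log Y$ with $\xi\in D$. We estimate the terms of \eqref{ext} as $Y\to\infty$, uniformly in $\xi$.

Take $z$ so large that $e^{4\lambda}\sum_{n>1}\abs{g_z(n)}/n\le\eps_1/2$. Then the terms $1<n\le Y^2$ contribute at most $\eps_1/2$ to $L(s,g_z)$. Since $g_z$ is the convolution of $g$ with the finitely supported function $\mu e_z$, we have $S_{g_z}(x)\ll x^{\theta^*}\log2x$. The terms $n>Y^2$ therefore contribute $O(\tau Y^{2(\theta^*-1)}\log Y)$. This is $o(1)$, because $1-\theta^*\ge0.95(1-\theta)$. Hence
\[
\abs{L(s,g_z)-1}\le\eps_1/2+o(1).
\]
Next, partial summation, \eqref{wave} and the bound for $S_d$ give
\[
L(s,w+d)=-\frac{\eta}{40\log Y}\int_Y^{Y'}\frac{\cos(\tau\log y)}{y^s}\,dy+O\Bigl(\tau\int_Y^\infty\frac{\ell(x)}{x^{\sigma+1}}\,dx\Bigr).
\]
By Lemma~\ref{lemCells} the error is $O(\tau Y^{\nu-1})=O(Y^{-0.005})$. In the main term, write $\cos(\tau\log y)y^{-i\tau}=(1+y^{-2i\tau})/2$ and $y=Y^u$. The part containing $y^{-2i\tau}$ is $o(1)$, and so $L(s,w+d)=\Phi(\xi)-1+o(1)$.

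Thus $L(s,\tilde g)/L(s,e_z)$ is within $\eps_1$ of $\Phi(\xi)$ on $D$. We obtain a zero with $\abs{\gamma-\tau}<1$ and $0<1-\beta<2\lambda/\log Y$. As $\abs{L(s,e_z)}\ge2^{-z}$, we also have $\abs{L'(\rho,\tilde g)}\ge2^{-z-1}\abs{\Phi'(\lambda)}\log Y$. These bounds imply \eqref{zero} for large $Y$.
\end{proof}

Fix a smooth function $V$, supported in $[5/4,7/4]$, with $\int V=1$.

\begin{lemma}[Many large prime sums]\label{lemB}
Let $g\in\G$ and $(1+\theta)/2<\alpha<1$. Let $z$, and then $Y$, be sufficiently large, and put
\[
T=Y^{1-\theta},\qquad R=\lfloor Y^{2(1-\alpha)}\rfloor,\qquad H=T/R,\qquad t_j=T+jH\quad(1\le j\le R).
\]
Then $w$ in Lemma~\ref{lemExt} can be chosen so that \eqref{wsum} holds and, for at least $R/4$ values of $j$,
\begin{equation}\label{large}
\Bigl|\sum_p\tilde g(p)V(p/Y)p^{-it_j}\Bigr|\ge\frac{Y^\alpha}{3\log^2Y}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Y'$ be the last endpoint up to $2Y$, and take
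\[
w=\frac1{\sqrt R\log Y}\sum_{j\le R}\pm v_{t_j}
\]
with independent uniform signs. By \eqref{hoeff}, with probability $1-o(1)$ we have $\abs{w(p)}\le\eta$ and $\abs{S_w(p)}\le\max_j\abs{S_{v_{t_j}}(p)}$ for all primes $p\le2Y$. The second inequality implies \eqref{wsum}, since these partial sums change only at such primes.

Put $Z_j=\sum_p(g(p)+w(p))V(p/Y)p^{-it_j}$. For $T\le t\le2T$, partial summation with \eqref{wave} and Lemma~\ref{lemCells} gives
\[
\sum_p\frac{v_t(p)V(p/Y)}{p^{it}}=\frac1{\log Y}\int\frac{\cos(t\log y)V(y/Y)}{y^{it}}\,dy+O(TY^\nu)=\Bigl(\frac12+o(1)\Bigr)\frac Y{\log Y}.
\]
Reversing the $j$th sign therefore changes $Z_j$ by at least $(1+o(1))Y^\alpha/\log^2Y$ in modulus. So $\abs{Z_j}\ge Y^\alpha/(3\log^2Y)$ with probability at least $1/2$. The proportion of $j$ with this property has mean at least $1/2$, and hence is at least $1/4$ with probability at least $1/3$. Some choice of signs thus meets all the requirements. Since $\tilde g(p)=g(p)+w(p)$ for $p\le2Y$, we obtain \eqref{large}.
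\end{proof}

\begin{lemma}[Rounding]\label{lemRound}
Let $1/2\le\theta\le\theta'<1$, and let $g\in\M(\theta)$ be real with $S_g(x)\ll x^{\theta'+\eps}$. Let $f$ be completely multiplicative, where the $f(p)=\pm1$ are independent with means $g(p)$. Then almost surely $f\in\M(\theta)$, $S_f(x)\ll x^{\theta'+\eps}$, and
\[
L(s,f)=L(s,g)e^{Q(s)},\quad\sigma>\theta,
\]
with $Q$ holomorphic in $\sigma>1/2$. Moreover, $\mathbb E\abs{Q(s)}^2\ll1$ uniformly for $\sigma\ge3/4$.
\end{lemma}
\begin{proof}
We have $f=r*g$, where $r$ is multiplicative and $r(p^k)=(f(p)-g(p))f(p)^{k-1}$. Hence
\[
S_f(x)=\sum_br(b)\sum_{(a,b)=1}r(a)S_g(x/ab),
\]
where $a$ is squarefree, $b$ is squarefull, and $\abs{r(b)}\le2^{\omega(b)}$.

Let $f'$ be an independent copy of $f$. Then $r(a)$ is the conditional expectation of $\prod_{p\mid a}(f(p)-f'(p))$ given $f$. The differences $f(p)-f'(p)$ are independent, symmetric and bounded by $2$. We apply Jensen's inequality to the inner sum, condition on the moduli of these differences, and use \eqref{bonami}. For $q\ge2$ this gives
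\begin{equation}\label{moment}
(\mathbb E\abs{S_f(x)}^q)^{1/q}\le\sum_b2^{\omega(b)}\Bigl(\sum_a(4q)^{\omega(a)}S_g(x/ab)^2\Bigr)^{1/2}.
\end{equation}
The series $\sum_b2^{\omega(b)}b^{-\alpha}$ and $\sum_a(4q)^{\omega(a)}a^{-2\alpha}$ converge for $\alpha>1/2$. So \eqref{moment} is $O(x^{\theta'+\eps})$. Take $q>1/\eps$. Markov's inequality and the Borel--Cantelli lemma, applied at integers $x$, give $S_f(x)\ll x^{\theta'+2\eps}$ almost surely. Taking $q=2$ instead, Minkowski's inequality shows that for each $\alpha>\theta$,
\[
\mathbb E\int_1^\infty\frac{S_f(x)^2}{x^{1+2\alpha}}\,dx\ll_\alpha\int_1^\infty\frac{S_g(x)^2}{x^{1+2\alpha}}\,dx<\infty.
\]
Letting $\eps\to0$ and $\alpha\to\theta$ along sequences proves the first two claims.

By the Euler products, $Q(s)$ is $\sum_p(f(p)-g(p))p^{-s}$ plus a series over proper prime powers. The latter converges absolutely for $\sigma>1/2$ and is uniformly bounded for $\sigma\ge3/4$. The former has independent terms of mean zero and variance at most $p^{-2\sigma}$. It therefore converges almost surely at each point $s=1/2+1/n$, hence throughout $\sigma>1/2$, and the bound for $\mathbb E\abs{Q(s)}^2$ follows.
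\end{proof}

\section{The construction}\label{secBuild}

Let $g_0\in\G$ vanish at every prime, so that $L(s,g_0)=1$. For $k\ge1$ we obtain $g_k$ from $g_{k-1}$ by Lemma~\ref{lemA} if $k$ is odd, and by Lemma~\ref{lemB} if $k$ is even. In the even steps, each rational $\alpha\in((1+\theta)/2,1)$ is used infinitely often. Let $Y_k$ be the value of $Y$ at step $k$.

Since $z$ is chosen before $Y_k$, the bound \eqref{change} allows us to take $Y_k$ so large that
\[
\norm{g_k-g_{k-1}}_X\le2^{-k}\log X,\quad X\ge1.
\]
Then $\norm{g_k}_X\le2+\log X$, so the hypothesis of Lemma~\ref{lemA} holds at every step. We also require that $Y_{k+1}>2Y_k$, and that the zero made at an odd step $k$ has $\gamma>\exp(k^2)$ and $\beta>\max\{\theta^*,3/4\}$.

The $g_k$ converge pointwise to a completely multiplicative $g\colon\mathbb N\to[-1,1]$, which agrees with $g_k$ up to $Y_{k+1}$. It satisfies $\norm g_X\le2+\log X$. Thus $g\in\M(\theta)$ and $S_g(x)\ll x^{\theta^*}\log2x$. The inequalities \eqref{large} from every even step hold with $g$ in place of $\tilde g$.

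For $k\ge0$ and $\sigma>\theta^*$ we have
\[
\abs{L(s,g)-L(s,g_k)}\le\abs s\int_{Y_{k+1}}^\infty x^{\theta^*-\sigma-1}\log x\,dx,
\]
whatever the later choices may be. Taking $Y_1$ large ensures that $L(1,g)\ne0$. For odd $k$, we take $Y_{k+1}$ large in terms of $g_k$. Rouch\'e's theorem and Cauchy's estimate, on a small disc about the zero in \eqref{zero}, then give a zero $\rho_k=\beta_k+i\gamma_k$ of $L(s,g)$ with $\beta_k>3/4$, $\abs{L'(\rho_k,g)}>1$, and
\begin{equation}\label{rhok}
\gamma_k>\exp(k^2),\qquad0<1-\beta_k<\frac{3\lambda(1-\theta)}{\log\gamma_k}.
\end{equation}

Finally, apply Lemma~\ref{lemRound} with $\theta'=\theta^*$. Since $\mathbb P(\abs{Q(\rho_k)}>k)\ll k^{-2}$, almost surely $\abs{Q(\rho_k)}\le k$ for all large odd $k$. Fix an outcome $f$ for which this and the conclusions of the lemma hold. Then $f\in\M(\theta)$ has values $\pm1$, and $S_f(x)\ll x^{\theta^*+\eps}$. The functions $L(s,f)$ and $L(s,g)$ have the same zeros in $\sigma>\theta$, and for large odd $k$,
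\begin{equation}\label{deriv}
\abs{L'(\rho_k,f)}\ge e^{-k}\ge\exp\bigl(-\sqrt{\log\gamma_k}\bigr).
\end{equation}
This $f$ is the example in all three theorems, with $C=27\lambda$.

\section{Proof of Theorem~\ref{thmDensity}}\label{secDensity}

Fix $\sigma\in(\theta,1)$.

\subsection{The lower bound}
It suffices to count the zeros of $L(s,g)$. Choose a rational $\alpha$ with $\max\{\sigma,(1+\theta)/2\}<\alpha<1$, and let $\sigma<\sigma_1<\alpha$. Consider a late even step that uses $\alpha$, and an index $j$ satisfying \eqref{large}. Note that $H\ge Y^{2\alpha-1-\theta}$, which is a positive power of $Y$.

Suppose that $L(s,g)$ has no zero with $\Re s\ge\sigma$ and $\abs{\Im s-t_j}<H/2$. Apply the Borel--Carath\'eodory theorem on discs centred on the line $\Re s=2$, with radii $2-\sigma$ and $2-\sigma_1$. By \eqref{growth} this gives
\[
\log L(s,g)\ll\log Y,\qquad \sigma_1\le\Re s\le2,\quad\abs{\Im s-t_j}\le H/4.
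\]
As $\sigma_1>1/2$, the series $P(s)=\sum_pg(p)p^{-s}$ continues holomorphically to this rectangle and satisfies the same bound. If $\widetilde V$ is the Mellin transform of $V$, then
\[
\sum_pg(p)V(p/Y)p^{-it_j}=\frac1{2\pi i}\int_{(2)}\widetilde V(s)Y^sP(s+it_j)\,ds.
\]
Move the part of the contour with $\abs{\Im s}\le H/4$ to $\Re s=\sigma_1$. Since $\widetilde V$ decays faster than any power in vertical strips, the sum is $O(Y^{\sigma_1}\log Y)$. This contradicts \eqref{large} for large $Y$.

The ranges $\abs{\Im s-t_j}<H/2$ are disjoint and lie below $3T$. Hence
\[
N_f(\sigma,3T)\ge R/4\gg T^{2(1-\alpha)/(1-\theta)}
\]
for arbitrarily large $T$. Letting $\alpha$ decrease to $\max\{\sigma,(1+\theta)/2\}$ proves the lower bound.

\subsection{The upper bound}
Now let $f$ be any member of $\M(\theta)$. We use the usual method of detecting zeros with a mollifier, as in \cite[Ch.~12]{Montgomery}.

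By \eqref{growth} and Jensen's formula, a range of ordinates of unit length in $[-T,T]$ contains $O(\log T)$ zeros with $\beta\ge\sigma$. This gives the exponent $1$ in \eqref{density}. It also reduces the other bound to one for a set $\mathcal Z$ of such zeros whose ordinates are at least $1$ apart. Let $\eps>0$ be small. For $G$ holomorphic in $\Re s>\theta$, the mean value inequality on discs of radius $\eps$ gives
\begin{equation}\label{discs}
\sum_{\rho\in\mathcal Z}\abs{G(\rho)}^2\ll_\eps\max_{\sigma-\eps\le\alpha\le1+\eps}\int_{-2T}^{2T}\abs{G(\alpha+it)}^2\,dt.
\end{equation}

By \eqref{ms} there is an $N$ between $T^{1/(1-\theta)}$ and $2T^{1/(1-\theta)}$ with $S_f(N)\ll N^{\theta+\eps/2}$. Note that $N\ge T^2$. Write $L(s,f)=L_1(s)+L_2(s)$, where
\[
L_1(s)=\sum_{n\le N}\frac{f(n)}{n^s},\qquad L_2(s)=s\int_N^\infty\frac{S_f(x)-S_f(N)}{x^{s+1}}\,dx.
\]
Plancherel's theorem for $L_2(s)/s$, with \eqref{ms} and \eqref{discs}, gives
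\[
\sum_{\rho\in\mathcal Z}\abs{L_2(\rho)}^2\ll T^2N^{2(\theta-\sigma)+3\eps}\le N^{2(1-\sigma)+3\eps}.
\]
Put $U=T^\eps$. It follows that $\abs{L_2(\rho)}\le1/(2U)$ for all but $O(N^{2(1-\sigma)+4\eps})$ members of $\mathcal Z$.

Let $M(s)=\sum_{n\le U}\mu(n)f(n)n^{-s}$. At the remaining zeros we have $\abs{M(\rho)L_1(\rho)}=\abs{M(\rho)L_2(\rho)}\le1/2$. On the other hand,
\[
M(s)L_1(s)=1+\sum_{U<n\le UN}c_nn^{-s},
\]
where $\abs{c_n}$ is at most the number of divisors of $n$. So there is a $W\in[U,UN]$ such that $\sum_{W<n\le2W}c_nn^{-\rho}$ has modulus $\gg1/\log T$ for a proportion $\gg1/\log T$ of these zeros.

Let $k$ be the least integer with $W^k\ge T$. Then $k\le1+1/\eps$ and $W^k\le\max\{T^2,UN\}=UN$. Apply \eqref{discs} to the $k$th power of this sum, and use the mean value theorem for Dirichlet polynomials \cite[Thm.~6.1]{Montgomery}. The number of remaining zeros is
\[
\ll T^\eps(T+W^k)W^{k(1-2\sigma+2\eps)}\ll N^{2(1-\sigma)+5\eps}.
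\]
Since $N\asymp T^{1/(1-\theta)}$ and $\eps$ is arbitrary, \eqref{density} follows.

\section{Proof of Theorem~\ref{thmRegion}}\label{secRegion}

The first assertion follows from \eqref{rhok} and $L(1,g)\ne0$. The second is the argument of de la Vall\'ee Poussin and Landau, with the dependence on $\delta=1-\theta$ retained.

Let $f\in\M(\theta)$ be real, and let $\beta+i\gamma$ be a zero with $\gamma$ large in terms of $f$ and $\theta$. We may assume that $1-\beta\le\delta/8$. Put $\sigma_0=1+\kappa\delta/\log\gamma$, where $\kappa>0$ will be absolute. By \eqref{growth} and the Euler product, $\abs{L(s,f)/L(\sigma_0+i\gamma,f)}<\gamma^2$ on the disc of radius $\delta/2$ about $\sigma_0+i\gamma$. Landau's lemma \cite[\S3.9, Lemma~$\beta$]{Titchmarsh} therefore gives
\[
\frac1{\sigma_0-\beta}\le\Re\frac{L'}L(\sigma_0+i\gamma,f)+O\Bigl(\frac{\log\gamma}\delta\Bigr)
\]
with an absolute implied constant. The trigonometric polynomials $3\pm4\cos x+\cos2x$ are non-negative, and $-1\le f(n)\le1$. Hence
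\[
\Re\frac{L'}L(\sigma_0+i\gamma,f)\le-\frac34\cdot\frac{\zeta'}\zeta(\sigma_0)-\frac14\Re\frac{\zeta'}\zeta(\sigma_0+2i\gamma)\le\frac3{4(\sigma_0-1)}+O(\log\gamma).
\]
Thus $(\sigma_0-\beta)^{-1}\le(3/(4\kappa)+C_2)\delta^{-1}\log\gamma$, with $C_2$ absolute. Choosing $\kappa=1/(8C_2)$ gives $1-\beta\ge\kappa\delta/(7\log\gamma)$, as required.

\section{Proof of Theorem~\ref{thmPrimes}}\label{secPrimes}

Let $f$ be the example, and put $B=3\lambda(1-\theta)$. Let $\Psi(x)$ denote either $\sum_{n\le x}f(n)\Lambda(n)$ or $\sum_{n\le x}\mu(n)f(n)$. The first of these differs from the sum over primes by $O(\sqrt x)$. For $\sigma>1$, the function
\[
D(s)=s\int_1^\infty\Psi(x)x^{-s-1}\,dx
\]
equals $-L'(s,f)/L(s,f)$ or $1/L(s,f)$ respectively. It is holomorphic near $s=1$, because $L(1,f)\ne0$. If the theorem fails, then for some $K$ and some choice of sign,
\[
\Delta(x)=Kx\exp\bigl(-3\sqrt{B\log x}\bigr)\pm\Psi(x)\ge0,\quad x\ge1.
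\]

We first turn this into a two-sided bound. Differentiate $\int_1^\infty\Delta(x)x^{-s-1}\,dx$ a total of $m$ times, and let $s$ decrease to $1$. Monotone convergence and Cauchy's estimate for $D(s)/s$ give
\[
\int_1^\infty\frac{\Delta(x)(\log x)^m}{x^2}\,dx=K\int_0^\infty u^me^{-3\sqrt{Bu}}\,du+O(C_3^m\,m!),
\]
where $C_3$ depends on $f$. Multiply by $(25B/4)^m/(2m)!$ and sum over $m\ge0$. It follows that $\Delta(x)x^{-2}\cosh(\frac52\sqrt{B\log x})$ is integrable on $[1,\infty)$, and hence that
\begin{equation}\label{L1}
\int_1^\infty\frac{\abs{\Psi(x)}}{x^2}\exp\bigl(\tfrac52\sqrt{B\log x}\bigr)\,dx<\infty.
\end{equation}

Let $\rho=\beta+i\gamma$ be one of the zeros \eqref{rhok}. Define $X$ by $\log X=(\log\gamma)^2/B$, so that $X^{1-\beta}\le\gamma$. Put $D_X(s)=s\int_1^X\Psi(x)x^{-s-1}\,dx$, and in the two cases let
\[
E(s)=L(s,f)D_X(s)+L'(s,f)\qquad\text{or}\qquad E(s)=L(s,f)D_X(s)-1.
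\]
Then $E(s)=L(s,f)(D_X(s)-D(s))$ for $\sigma>1$, and by \eqref{L1} this extends to $\sigma=1$. The pointwise bound for $S_f$ gives $L(1+it,f)\ll\log(2+\abs t)$. So \eqref{L1} yields
\[
E(1+it)\ll\gamma^{-5/2}(1+\abs t)\log(2+\abs t).
\]
In the strip $\sigma_2\le\sigma\le1$, where $\sigma_2=(1+\theta)/2$, the bounds \eqref{growth} and $\Psi(x)\ll x$ give $E(s)\ll\abs s^2X^{1-\sigma_2}$.

Apply the three-lines theorem to $E(s)\exp((s-\rho)^2)$ in this strip. With $h=(1-\beta)/(1-\sigma_2)\ll1/\log\gamma$, we obtain
\[
E(\rho)\ll(\gamma^{-3/2}\log\gamma)^{1-h}(\gamma^2X^{1-\sigma_2})^h\ll\gamma^{-3/2}X^{1-\beta}\log\gamma\le\gamma^{-1/2}\log\gamma.
\]
But $E(\rho)$ equals $L'(\rho,f)$ or $-1$. In view of \eqref{deriv}, both are impossible for large $\gamma$.

\section{Further questions}\label{secOpen}

For $\theta<21/40$, our example has partial sums $O(x^{\theta+\eps})$ only in mean square. The pointwise exponent comes from the longest cells. Under the Riemann hypothesis we have $\ell(x)\ll x^{1/2}\log^3x$. We may then replace $X^{\theta^*}$ by $X^\theta\log^3(3+X)$ in the definition of $\norm a_X$, and the same proof gives $S_f(x)\ll x^{\theta+\eps}$ for every $\theta\ge1/2$. We do not know how to prove this unconditionally.

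We have not determined the best constant in Theorem~\ref{thmRegion}. The value of $c$ can be increased by using trigonometric polynomials of higher degree that majorize $\abs{\cos x}$. Our value of $C$ is large because Lemma~\ref{lemExt} allows only small changes at the primes. Closing the gap would seem to need a version of that lemma in which $\abs{\tilde g(p)}$ may be close to $1$.

\end{document}
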